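\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HR}{H^\infty_\R(\D)}
\newcommand{\one}{\mathbf{1}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\e}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\begin{document}

\title[Norm Control for Stable Ranks]{Norm Control with Sharp Exponents for the Stable Ranks of $H^\infty_\R(\D)$ and $A_\R(\D)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mortini and Wick showed that the Bass and topological stable ranks of $\HR$ equal two, and conjectured that invertible triples can be reduced with norm control. We prove the conjecture with $C(\delta)=C\delta^{-2}\log(e/\delta)$, the order of the best known bound in the Corona Theorem itself. We also show that every pair of norm at most one is within $\e$ of a pair that is bounded below by $\e(\log\frac1\e)^{-1-o(1)}$, and that the exponent $1$ is sharp. For $n$-tuples the sharp exponent is $1/(n-1)$. The same results hold in $A_\R(\D)$.
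\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $A$ be a commutative unital Banach algebra. A tuple $f\in A^n$ is \textit{invertible} if $g\cdot f:=\sum g_jf_j=1$ for some $g\in A^n$. A tuple $f\in A^{n+1}$ is \textit{reducible} if $(f_j+h_jf_{n+1})_{j\le n}$ is invertible for some $h\in A^n$. The \textit{Bass stable rank} is the smallest $n$ for which all invertible $(n+1)$-tuples are reducible. The \textit{topological stable rank} is the smallest $n$ for which the invertible $n$-tuples are dense.

Put $u^*(z)=\overline{u(\bar z)}$, and call $u$ \textit{symmetric} if $u^*=u$. The symmetric functions in $H^\infty(\D)$ and in the disc algebra form the real algebras $\HR$ and $A_\R(\D)$. We write $|\cdot|$ for the Euclidean norm, $\|f\|_\infty=\sup_\D|f|$ for tuples, and
$$
L(\delta)=\log(e/\delta),\qquad 0<\delta\le1 .
$$

For $H^\infty(\D)$ the Bass stable rank is one, with norm control (Treil \cite{Tr1}), and the topological stable rank is two (Su\'arez \cite{Su}). In $\HR$, the reducibility of a pair requires a sign condition on the real axis; see Wick \cite{Wi} and Mortini \cite{Mo}. Rupp and Sasane \cite{RS} proved that both stable ranks of $A_\R(\D)$ are two. Our starting point is the corresponding result for bounded functions.

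\begin{thm}[Mortini and Wick, \cite{MW}]\label{mw}
Both stable ranks of $\HR$ equal two.
\end{thm}

The proof gives no estimates. In \cite[Conjecture 4.1]{MW} it is conjectured that, for $f\in\HR^3$ with $\delta\le|f|\le1$, the equation
\begin{equation}\label{bez}
g_1(f_1+h_1f_3)+g_2(f_2+h_2f_3)=1
\end{equation}
has a solution in $\HR$ with $\|g_j\|_\infty,\|h_j\|_\infty\le C(\delta)$. (The upper bound on $|f|$ is not displayed in \cite{MW}, but it is needed, just as in the Corona Theorem.)

Stable ranks on circular domains were later computed in \cite{MRSW}. Brudnyi \cite{Br} obtained uniform, non-explicit constants in related approximation problems for the complex algebra. We know of no proof of the conjecture, and of no rate for the topological stable rank, in either the real or the complex case.

For $f_3=0$, equation \eqref{bez} is the Corona problem. The best known bound there is Uchiyama's $C\delta^{-2}L(\delta)$; see \cite{TW}. Tolokonnikov showed that the power $\delta^{-2}$ is necessary, and for complex data Treil \cite{Tr2} added a factor $\log\log(1/\delta)$ to this lower bound.

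\subsection*{Main Results}
The first theorem says that a tuple can be reduced by multipliers of norm at most one, with only a logarithmic loss. The data need not be symmetric.

\begin{thm}[Main Result]\label{bass}
Let $n\ge2$ and $\gamma>1/(n-1)$. There is $c=c(n,\gamma)>0$ such that, for every $f\in H^\infty(\D)^{n+1}$ with $\delta\le|f|\le1$, there is $h\in\HR^n$ with $\|h\|_\infty\le1$ and
$$
\bigl|(f_1+h_1f_{n+1},\dots,f_n+h_nf_{n+1})\bigr|\ge c\,L(\delta)^{-\gamma}|f|\quad\text{on }\D .
$$
For $\gamma<1/(n-1)$ this is false, even for $f\in A_\R(\D)^{n+1}$.
\end{thm}

From it we deduce the conjecture, with Uchiyama's bound.

\begin{thm}[Main Result]\label{control}
Let $f\in\HR^3$ and $\delta\le|f|\le1$. Then \eqref{bez} has a solution $g,h\in\HR^2$ with
$$
\|g\|_\infty\le C\delta^{-2}L(\delta),\qquad \|h\|_\infty\le C\delta^{-1}L(\delta)^6,
$$
where $C$ is absolute. No bound $\|g\|_\infty=o(\delta^{-2})$ is possible.
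\end{thm}

To measure the density of the invertible tuples, let
$$
\tau_n(\e)=\inf_{\|f\|_\infty\le1}\ \sup_{\|u\|_\infty\le\e}\ \inf_{\D}|f+u|,\qquad f,u\in\HR^n .
$$

\begin{thm}[Main Result]\label{top}
For $n\ge2$, $\gamma>1/(n-1)$ and $0<\e\le1$,
$$
c(n,\gamma)\,\e L(\e)^{-\gamma}\le\tau_n(\e)\le C(n)\,\e L(\e)^{-1/(n-1)} .
$$
In particular, $\tau_2(\e)=\e(\log\frac1\e)^{-1+o(1)}$ as $\e\to0$.
\end{thm}

We do not decide the endpoint $\gamma=1/(n-1)$.

The proofs use neither Theorem \ref{mw} nor the theorems of Treil and Su\'arez, but they borrow several ideas. Logarithmic losses of this kind appear, on compact subsets of a ball, in the transversality lemmas of Donaldson \cite{Do} and Auroux \cite{Au}. Avoiding a set by maximizing a functional is the method of the plank theorems of Bang \cite{Ban}, Ball \cite{Bal} and Nazarov \cite{Na}; the version closest to Lemma \ref{dir} is that of Glazyrin, Karasev and Polyanskii \cite{GKP}. The weight in Lemma \ref{mod} comes from Rubio de Francia's iteration \cite{RdF}, and plays the role of the damping factor of Jones \cite{Jo}. The plan of first confining the common zeros to a Carleson set and then removing them goes back to \cite{Su}.

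\section{Estimates for the Stable Ranks of $H^\infty_\R(\D)$}

We begin with notation and some standard facts, for which see \cite{Ga}. Let
$$
b_a(z)=\frac{a-z}{1-\bar az},\qquad \rho(z,a)=|b_a(z)|,\qquad D(a,R)=\{z:\rho(z,a)<R\},
$$
and $\lambda(z)=(1-|z|^2)^{-2}$. For a positive measure $\mu$ on $\D$ put
$$
\|\mu\|=\sup_{a\in\D}\int(1-\rho(z,a)^2)\,d\mu(z),\qquad d\nu=(1-|z|^2)\,d\mu .
$$
For a function $p\ge0$, $\|p\|$ means $\|p\,dA\|$, where $dA$ is area measure. Normalized length on $\T$ is denoted by $m$, and functions on $\T$ are identified with their Poisson integrals.

The norm $\|\mu\|$ is comparable to $\sup_I\nu(\widehat I)/m(I)$, where $\widehat I$ is the Carleson box over the arc $I$. Moving mass through $\rho$-distances at most $R<1$ increases it by at most a factor $C(R)$. Carleson's embedding theorem gives, for $v\in L^2(\T)$ and $\phi\in H^1$,
\begin{equation}\label{emb}
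\int|v(z)|^2d\nu\le C\|\mu\|\,\|v\|_2^2,\qquad \int\sup_{D(z,1/2)}|\phi|\,d\nu\le C\|\mu\|\,\|\phi\|_1 .
\end{equation}
For $U\in H^2$ let $\|U\|_*=\sup_a\|U\circ b_a-U(a)\|_2$. Then $(1-|z|^2)|U'|\le\|U\|_*$. By Fefferman's duality theorem, $\|U\|_*\le CB$ whenever $|\langle\phi,U\rangle|\le B\|\phi\|_1$ for all $\phi\in H^2$.

We measure the distance to the real axis by $s(z)=\arg\frac{1+z}{1-z}\in\,]-\frac\pi2,\frac\pi2[$. Since $|\sin s|=2|\im z|/|1-z^2|=\rho(z,\bar z)$, Schwarz's lemma shows that symmetric holomorphic maps $\phi$ satisfy
\begin{equation}\label{imag}
|\im\phi(z)|\le|s(z)|\,\|\phi\|_\infty,\qquad |\im\phi(z)|\le C|s(z)|\sup_{D(z,1/2)}|\phi| .
\end{equation}
Moreover,
\begin{equation}\label{strip}
\|\one_{|s|<d}\,\lambda\|\le Cd,\qquad 0<d\le1 .
\end{equation}
Indeed, if $\log\frac{1+z}{1-z}=t+is$, then $\lambda\,dA=dt\,ds/(4\cos^2s)$. Move this mass to $s=0$, and recall that length on $]-1,1[$ is a Carleson measure.

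For a meromorphic map $F:\D\to\C^n$, with $|F|=\infty$ at the poles, define
$$
\Lambda(F)=\bigl\|\one_{|F|<1}|F'|^2\bigr\| .
$$
Our aim is Proposition \ref{avoid}, which shows that $F$ can be avoided by a bounded symmetric map, with a margin depending only on $\Lambda(F)$. Constants may depend on $n$ throughout.

\begin{lm}\label{green}
\textup{(a)} If $v\in C^2(\D)$, $|v|\le B$ and $\Delta v\ge p-q$ with $p,q\ge0$, then $\|p\|\le8\pi B+\|q\|$.

\textup{(b)} For $0<d\le4$,
$$
\bigl\|\one_{|F|<1/2,\ |\im F|<d}\,|F'|^2\bigr\|\le Cd\,(\Lambda(F)+1).
$$

\textup{(c)} If $x$ is holomorphic on $\{|F|<1\}$, $|x|\le1$ there, and $0<r<1$, then
$$
\bigl\|\one_{|F|<1/2,\ |x|<r}\,|x'|^2\bigr\|\le Cr^{7/4}(\Lambda(F)+1).
$$
\end{lm}

\begin{proof}
(a) Green's formula gives $\int_{|z|<R}(R^2-|z|^2)\Delta v\,dA\le8\pi B$. Apply this to $v\circ b_a$ and let $R\to1$.

For the other parts fix a smooth $\chi\ge0$ with compact support in the unit ball of $\C^n$, equal to $1$ on $\{|w|\le1/2\}$.

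(b) The function $\psi(w)=(|\im w|^2+d^2)^{1/2}$ is convex, and its gradient is bounded by $1$. Where $|\im w|<d$, its Hessian in the variables $\im w$ is at least $c/d$. Hence $v=(\chi\psi)\circ F$ satisfies
$$
\Delta v\ge \frac cd\one_{|F|<1/2,\ |\im F|<d}|F'|^2-C\one_{|F|<1}|F'|^2 ,
$$
and (a) applies.

(c) Let $g=(|x|^2+r^2)^{1/8}$ and $\zeta=\chi\circ F$. As $\log g$ is subharmonic, $|\nabla g|^2\le g\Delta g$. Therefore
$$
\Delta(\zeta^2g)=\zeta^2\Delta g+4\zeta\nabla\zeta\cdot\nabla g+g\Delta\zeta^2\ge\tfrac12\zeta^2\Delta g-C\one_{|F|<1}|F'|^2 .
$$
Since $\Delta g\ge\frac1{16}(|x|^2+r^2)^{-7/8}|x'|^2$, we can again use (a).
\end{proof}

We shall need \textit{Lelong's inequality} \cite[\S15]{Ch}: if $Y:\D\to\C^n$ is meromorphic, and the component $\Omega$ of $\{|Y-Y(a)|<d\}$ containing $a$ is relatively compact in $\D$, then $\int_\Omega|Y'|^2dA\ge\pi d^2$.

\begin{lm}\label{cross}
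Let $0<R<1$ and $R'=(1+R)/2$. If $Y$ is meromorphic, and $D(a,R)$ contains a point with $|Y|\le1/3$ and a point with $|Y|\ge2/3$, then
$$
\int_{D(a,R')}\one_{|Y|<1}|Y'|^2dA\ge c(R)>0 .
$$
\end{lm}

\begin{proof}
We may take $a=0$. If the integral is small enough, Cauchy--Schwarz gives a circle $|z|=\varrho$, $R<\varrho<R'$, on which $\min(|Y|,1)$ stays in an interval of length less than $1/10$. One of the numbers $1/3$, $2/3$ is more than $1/10$ away from this interval, and it equals $|Y(z_0)|$ for some $z_0\in D(0,R)$. Then $\{|Y-Y(z_0)|<1/10\}$ misses the circle. By Lelong's inequality the integral is at least $\pi/100$.
\end{proof}

In the next two lemmas, $\mu$ is a finite measure on a measurable space $X$, and we are given measurable maps
$$
z:X\to\D,\qquad y:X\to\C,\qquad r:X\to\,]0,\infty[,
$$
where $z$ has relatively compact range and $\inf r>0$. The norm of a measure on $X$ is that of its image under $z$, and $s$ stands for $s(z)$.

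\begin{lm}\label{mod}
There is $q\in\HR$ with $e^{-1}\le|q|\le e$ and
$$
\bigl\|r^{-1}\one_{|q(z)-y|<r}\,\mu\bigr\|\le C\|\mu\| .
$$
\end{lm}

\begin{proof}
Let $\|\mu\|\le1$. The part of $X$ where $r\ge1/(2e)$ satisfies the estimate trivially. So we may assume that $r<1/(2e)$, and then that $1/(2e)\le|y|\le2e$.

Call a real function $v$ on $\T$ even if $v(\bar\zeta)=v(\zeta)$. By \eqref{emb}, the formula $\int w\,Tv\,dm=\int v(z)w(z)\,d\nu$ defines a bounded, positivity preserving operator $T$ on the even functions in $L^2(\T)$. Let $M$ be the uncentered Hardy--Littlewood maximal operator, let $S=T+M$, and fix an absolute $C_0$ with $\|Sv\|_2\le C_0\|v\|_2$. The even function $W=\sum_{j\ge0}(2C_0)^{-j}S^j1$ belongs to $L^2$ and satisfies
$$
W\ge1,\qquad TW\le2C_0W,\qquad MW\le2C_0W .
$$
Put $\psi(t)=((t-\log|y|)^2+r^2)^{1/2}$, and maximize
$$
\int_X\psi(u(z))\,W(z)\,d\nu-C_0\int_\T u^2W\,dm
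$$
over even $u\in L^2(W\,dm)$. A maximizer exists, because the first term is weakly sequentially continuous and has linear growth.

Since $|\psi'|\le1$, the first variation gives, for bounded even $v$,
$$
2C_0\Bigl|\int uvW\,dm\Bigr|\le\int|v|\,TW\,dm\le2C_0\int|v|W\,dm .
$$
Hence $|u|\le1$. The second variation in the direction $v=\one_{I\cup\bar I}$, where $\bar I$ is the reflection of the arc $I$, gives
$$
\int_X\psi''(u(z))\,v(z)^2W(z)\,d\nu\le4C_0\int_IW\,dm\le8C_0^2\,m(I)\operatorname*{ess\,inf}_IW .
$$
For $z\in\widehat I$ we have $v(z)\ge c$ and $W(z)\ge c\operatorname*{ess\,inf}_IW$. Thus $\|\psi''(u(z))\mu\|\le C$.

Let $q$ be the outer function with $\log|q|=u$ and $q(0)>0$. It is symmetric. Where $|q(z)-y|<r$ we have $|u(z)-\log|y||\le2er$, and so $\psi''(u(z))\ge c/r$.
\end{proof}

The next lemma gains almost two powers of $r$, but it only produces a function in $BMOA$. Let $\Gamma=\Z+i\Z$ and $[w]=\operatorname{dist}(w,\Gamma)$.

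\begin{lm}\label{dir}
For $0<\alpha<1$ there is a symmetric $U\in H^2$ with $\|U\|_*\le C_\alpha$ and
$$
\bigl\|(|s|+r)\,r^{\alpha-2}\,\one_{[U(z)-y]<r}\,\mu\bigr\|\le C_\alpha\|\mu\| .
$$
\end{lm}

\begin{proof}
Constants may depend on $\alpha$. Let $\|\mu\|\le1$. The part of $X$ where $r\ge1/100$ can always be discarded.

It suffices to prove the estimate with $|s|$ in place of $|s|+r$. Indeed, a point with $|s|<r$ can be moved through a $\rho$-distance at most $Cr$ to a point with $s=r$. This changes $U(z)$ by at most $C\|U\|_*r$, so we can apply the weaker estimate to the moved points, with $r$ replaced by $C'r$.

Replacing $(z,y)$ by $(\bar z,\bar y)$ where $s<0$ changes norms by at most a factor of two. We may therefore assume that $s>0$.

\medskip
{\it First Step: the functional.} Let $K\ge1$ be a large constant, let $\beta=e^{-2Ks}$, and let
$$
\mathcal Rw=\frac{\re w}{1+\beta}+i\,\frac{\im w}{1-\beta}
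$$
be the inverse of the real-linear map $w\mapsto w+\beta\bar w$. Note that $|\mathcal Rw|\ge|w|/2$. Fix a smooth $\chi$ supported in $\{|\xi|<1/5\}$ and equal to $1$ on $\{|\xi|\le1/10\}$. Put $\psi(\xi)=\chi(\xi)(|\xi|^2+r^2)^{\alpha/2}$, and maximize
$$
\int_X\sum_{\omega\in\Gamma}\psi\bigl(\mathcal R(U(z)-y-\omega)\bigr)\,d\nu-\|U\|_2^2
$$
over symmetric $U\in H^2$. At most one term of the sum is non-zero. The integral is bounded and weakly sequentially continuous, so a maximizer $U$ exists.

Let $\xi$ be a shortest of the vectors $\mathcal R(U(z)-y-\omega)$, and let $Q=(|\xi|^2+r^2)^{\alpha/2-1}$. By \eqref{imag} and $1-\beta\ge cs$, every symmetric $V\in H^2$ satisfies
\begin{equation}\label{RV}
|\mathcal RV(z)|\le C\sup_{D(z,1/2)}|V| .
\end{equation}
In particular we may differentiate twice under the integral sign.

\medskip
{\it Second Step: $\|Q\mu\|\le C$.} Fix $a\in\D$ with $\im a\ge0$, and put
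$$
\phi(z)=\frac1{1-\bar az},\qquad \Phi(z)=\phi(z)\Bigl(\frac{1+z}{1-z}\Bigr)^{-iK},\qquad V_\kappa=\kappa\Phi+\bar\kappa\Phi^*
$$
for $\kappa\in\{1,i\}$. Each $V_\kappa$ is symmetric, and $\|V_\kappa\|_2\le C\|\phi\|_2$. We have $|\Phi|=e^{Ks}|\phi|$ and
$$
\Phi^*(z)/\overline{\Phi(z)}=\beta\,\frac{1-a\bar z}{1-az}.
$$
For $\im z>0$ we have $|z-a|\le|z-\bar a|\le|1-az|$, and hence $|1-z^2|\le2|1-az|$. So
$$
\Bigl|\frac{1-a\bar z}{1-az}-1\Bigr|\le\frac{4\im z}{|1-z^2|}\le2s ,
$$
which gives
\begin{equation}\label{conf}
|\mathcal RV_\kappa(z)-\kappa\Phi(z)|\le\frac{2s\beta}{1-\beta}\,|\Phi(z)|\le\frac{|\Phi(z)|}K .
\end{equation}
For $|\xi|<1/10$, the second derivative of $\psi$ in the direction $w$ is
$$
D^2\psi(\xi)[w]=\alpha Q\Bigl(|w|^2-(2-\alpha)\frac{(\re\bar\xi w)^2}{|\xi|^2+r^2}\Bigr).
$$
The sum of its values at $w=\Phi$ and $w=i\Phi$ is at least $\alpha^2Q|\Phi|^2$. For $|\xi|\ge1/10$, both $Q$ and $D^2\psi$ are bounded. If $K$ is a large multiple of $1/\alpha$, then \eqref{conf} yields
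$$
\sum_\kappa D^2\psi(\xi)[\mathcal RV_\kappa(z)]\ge(cQ-C)|\Phi(z)|^2 .
$$
The second variation at $U$ is non-positive. Together with \eqref{emb} this gives $\int Q|\phi|^2d\nu\le C\|\phi\|_2^2$, that is, $\int(1-\rho(z,a)^2)Q\,d\mu\le C$. If $\im a<0$, then $\rho(z,a)\ge\rho(z,\bar a)$, so the same bound holds.

\medskip
{\it Third Step: $\|U\|_*\le C$.} We have $|\nabla\psi(\xi)|\le CQ$. The first variation, \eqref{RV}, and \eqref{emb} for the measure $Q\mu$ give $|\langle V,U\rangle|\le C\|V\|_1$ for symmetric $V\in H^2$. Any $V\in H^2$ is $V_1+iV_2$ with $V_j$ symmetric and $\|V_j\|_1\le\|V\|_1$. Now apply Fefferman's theorem.

\medskip
{\it Fourth Step.} Apply the above to $X\times[-2,2]$, with the measure $d\mu\,dt/4$ and with $y+itr$ in place of $y$. Suppose that $w=U(z)-y-\omega$ satisfies $|w|<r$. The $t$ with $|\im w-tr|\le(1-\beta)r$ form a subinterval of $[-2,2]$ of length at least $cs$. For these $t$ we have $|\xi|\le2r$, and so $Q\ge cr^{\alpha-2}$. The second step now gives the estimate.
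\end{proof}

We turn $U$ into a bounded pair by means of the Weierstrass functions $\sigma,\wp$ of the lattice $\Gamma$. Let $G=(\sigma^2\wp,\sigma^2)$. This is a symmetric entire map without zeros, and every $p\in\C^2\setminus\{0\}$ is a multiple of some $G(y)$. The following facts are classical \cite[Ch.~XX]{WW}: $\sigma$ has simple zeros exactly on $\Gamma$, the function $|\sigma(w)|e^{-\pi|w|^2/2}$ is $\Gamma$-periodic, and
$$
\det(G(w),G(y))=-\sigma(w+y)\sigma(w-y).
$$
Thus $|\sigma(w)|\asymp[w]e^{\pi|w|^2/2}$ and $|G(w)|\asymp e^{\pi|w|^2}$. Writing $\theta(p,p')=|\det(p,p')|/(|p||p'|)$, we obtain
\begin{equation}\label{angle}
\theta(G(w),G(y))\asymp[w-y]\,[w+y].
\end{equation}
The distance from $p'$ to the line $\C p$ is $|p'|\theta(p,p')$. By periodicity, $w\mapsto\theta(G(w),p)$ is Lipschitz, uniformly in $p$.

For symmetric $U\in H^2$ let $E$ be the outer function with $E(0)>0$ and $\log|E|=\pi|U|^2$ on $\T$. Then $\log|E(z)|-\pi|U(z)|^2=\pi\|U\circ b_z-U(z)\|_2^2$. Hence a suitable constant multiple $k_U$ of $G(U)/E$ belongs to $\HR^2$ and satisfies
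\begin{equation}\label{kU}
c\,e^{-\pi\|U\|_*^2}\le|k_U|\le1/16\quad\text{on }\D .
\end{equation}

\begin{prop}\label{count}
Let $n\ge2$, $0<\alpha<1$ and $r>0$. Let $F:\D\to\C^n$ be meromorphic, and let $\mu$ be a measure on $\D$ with $\|\mu\|<\infty$. Then there is $h\in\HR^n$ with $\|h\|_\infty\le1/4$ and
$$
\bigl\|(|s|+r)\one_{|F-h|<r}\,\mu\bigr\|\le C_\alpha r^{n+1-\alpha}\|\mu\| .
$$
\end{prop}

\begin{proof}
It suffices to find $h$ with $\|h\|_\infty\le C$, since we can then apply the result to $4CF$ and $4Cr$. We may assume that $r$ is small, that $\|\mu\|\le1$, and that $\mu$ does not charge the poles. By Montel's theorem and Fatou's lemma we may also assume that $\mu$ has compact support. Put $F^\flat=(F_1,F_2)$. We take
$$
(h_1,h_2)=q_1v+q_2k_U ,
$$
where $v\in\R^2$, the $q_j$ come from Lemma \ref{mod}, and $U$ comes from Lemma \ref{dir}. By \eqref{kU} we know in advance that $c_1\le|q_2k_U|\le1$, with $c_1=c_1(\alpha)>0$. Let $r<c_1/2$.

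\medskip
{\it First Step: the branch values of $\wp$.} Let $p_\omega=G(\omega)/|G(\omega)|$ for $\omega\in\{0,\frac12,\frac i2,\frac{1+i}2\}$, and fix a real unit vector $v$ parallel to none of them. Apply Lemma \ref{mod} to a disjoint union of copies of $\mu$, one for each $\omega$ and each $l\ge0$ with $2^lr\le1$. On such a copy use the value $\det(p_\omega,F^\flat)/\det(p_\omega,v)$ and the radius $2^lr/|\det(p_\omega,v)|$. We obtain $q_1$ such that, with
$$
x=F^\flat-q_1v,\qquad b=\min_\omega|\det(p_\omega,x)|,
$$
we have $\|(b+r)^{-1}\mu\|\le C\log(1/r)$.

\medskip
{\it Second Step: the direction.} On $X_0=\{c_1/2\le|x|\le2\}$ choose a measurable $y$ with $G(y)$ parallel to $x$. Taking for $w$ in \eqref{angle} the half-period nearest to $y$, we get $b\le C[2y]^2$. If $\theta(G(w),x)\le2r/c_1$, then
$$
[w-y][w+y]\le Cr,\qquad [w-y]+[w+y]\ge[2y]\ge c\sqrt b .
$$
So one of the numbers $[w\pm y]$ is less than $r':=C_2r(b+r)^{-1/2}$. Taking $C_2\ge2$, we have on $X_0$
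$$
r'\ge r,\qquad (r')^{\alpha-2}(b+r)^{-1}\ge cr^{\alpha-2}.
$$
Apply Lemma \ref{dir} to two copies of $\one_{X_0}(b+r)^{-1}\mu$, with the values $\pm y$ and the radius $r'$. For the resulting $k=k_U$, the measure
$$
\mu_1=(|s|+r)\,\one_{X_0}\one_{\theta(k,x)\le2r/c_1}\,\mu
$$
satisfies $\|\mu_1\|\le Cr^{2-\alpha}\log(1/r)$.

\medskip
{\it Third Step: the moduli.} Apply Lemma \ref{mod} to $\mu_1$, with the value $x\cdot\bar k/|k|^2$ and the radius $r/|k|$. This gives $q_2$ such that $\mu_2=\one_{|x-q_2k|<r}\,\mu_1$ has norm at most $Cr\|\mu_1\|$. For $j=3,\dots,n$ the same lemma gives $h_j$ such that $\mu_j=\one_{|F_j-h_j|<r}\,\mu_{j-1}$ has norm at most $Cr\|\mu_{j-1}\|$.

Where $|F-h|<r$ we have $|x-q_2k|<r$, and all the indicator functions above equal $1$. So the measure in the statement is at most $\mu_n$, and $\|\mu_n\|\le Cr^{n+1-\alpha}\log(1/r)$. Running the proof with $\alpha/2$ absorbs the logarithm.
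\end{proof}

\begin{cor}\label{area}
Let $n\ge2$, $0<\alpha<1$ and $0<r\le1/4$. Let $p=|F'|^2$ or $p=|F'|^2+\lambda$, and suppose that $P=\|\one_{|F|<1}\,p\|<\infty$. Then there is $h\in\HR^n$ with $\|h\|_\infty\le1/4$ and
$$
\|\one_{|F-h|<r}\,p\|\le C_\alpha r^{n+1-\alpha}(P+1).
$$
\end{cor}

\begin{proof}
By \eqref{imag}, for every such $h$ the set $\{|F-h|<r\}$ lies in
$$
S=\{|F|<1/2,\ |\im F|<|s|+r\}.
$$
Split $S$ into the pieces where $d/2\le|s|+r<d$, with $d=2^lr\le4$. By Lemma \ref{green}(b) and \eqref{strip}, the restriction of $p$ to such a piece has norm at most $Cd(P+1)$. (For $d>1$ this is trivial.) Hence $\mu=\one_S(|s|+r)^{-1}p\,dA$ has norm at most $C\log(1/r)(P+1)$. Apply Proposition \ref{count} with $\alpha/2$.
\end{proof}

Corollary \ref{area} will reduce $\Lambda(F)$ to a constant. To finish from there, we must prevent $F-h$ from being small on large hyperbolic discs.

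\begin{lm}\label{flat}
Let $n\ge2$. For every $\Lambda_0$ there are $0<\eta_0\le1/2$ and $R<1$ with the following property. If $\Lambda(F)\le\Lambda_0$, there is $h\in\HR^n$ with $\|h\|_\infty\le1/4$ such that every disc $D(a,R)$ contains a point where $|F-h|\ge\eta_0$.
\end{lm}

\begin{proof}
We choose a small $t=t(\Lambda_0)$, and then a large $\ell=\ell(t)$. The constants $c,C$ below depend on none of $\Lambda_0,t,\ell$.

\medskip
{\it First Step: building blocks.} Take a maximal set of points $w$ in the upper half disc such that all the points $w,\bar w$ have mutual hyperbolic distances at least $3\ell$. For each $w$, select $w$ itself and one point at distance $\ell$ from $\bar w$. List the selected points as $z_1,z_2,\dots$ with $|z_j|$ non-decreasing. Then all the points $z_j,\bar z_j$ are at least $\ell$ apart, and every point of $\D$ is within $6\ell$ of some $z_j$. Put $z_j'=b_{z_j}(1/2)$ and
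$$
\phi_j=2\,b_{z_j}\Bigl(\frac{1-\bar z_jb_{z_j}}{1-\bar z_j/2}\Bigr)^4 ,
$$
so that $\phi_j(z_j)=0$ and $\phi_j(z_j')=1$.

Note that $1-\bar z_ib_{z_i}(\zeta)=(1-|z_i|^2)/(1-\bar z_i\zeta)$. So for $i\ge j$ and $\zeta\in\{z_j,z_j'\}$ we have $|\phi_i(\zeta)|\le C(1-\rho(z_i,\zeta)^2)^2$, and likewise for $\phi_i^*$ and $\bar z_i$. Since $(1-\rho^2)^2$ is integrable for hyperbolic area, we can take $\ell$ so large that
\begin{equation}\label{tail}
|\phi_j^*(\zeta)|+\sum_{i>j}\bigl(|\phi_i(\zeta)|+|\phi_i^*(\zeta)|\bigr)\le t^3,\qquad \zeta\in\{z_j,z_j'\}.
\end{equation}

Let $V\in H^2$. The substitution $z=b_{z_j}(w)$ shows that $\langle V,\phi_j\rangle/(1-|z_j|^2)$ is a combination, with bounded coefficients, of the first five Taylor coefficients of $V(b_{z_j}(w))/(1-\bar z_jw)$. So its modulus is at most $C\sup_{D(z_j,1/2)}|V|$. By \eqref{emb} and Fefferman's theorem, for finite sets $J$,
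\begin{equation}\label{bmo}
\Bigl\|\sum_{j\in J}t_j(\phi_j+\phi_j^*)\Bigr\|_*\le Ct\,\Bigl\|\sum_{j\in J}\delta_{z_j}\Bigr\|\qquad\text{if }0\le t_j\le2t,
\end{equation}
where $\delta_z$ is the unit mass at $z$.

\medskip
{\it Second Step: the construction.} By \eqref{kU} there is $c_0>0$ with $c_0\le|k_U|\le1/16$ whenever $\|U\|_*\le1$. Put $F^\flat=(F_1,F_2)$. Call $j$ \textit{relevant} if $|F|\le1/8$ and $|F^\flat|\ge c_0/2$ at both $z_j$ and $z_j'$. We define
$$
U_0=0,\qquad U_j=U_{j-1}+t_j(\phi_j+\phi_j^*),\qquad \theta_j=\theta(G(U_j),F^\flat)
$$
as follows. Call $j$ \textit{active} if it is relevant and $\theta_{j-1}(z_j)<t^3$. If $j$ is not active, let $t_j=0$. If it is active, choose $t_j\in\{0,t,2t\}$ with
$$
\theta\bigl(G(U_{j-1}(z_j')+t_j),F^\flat(z_j')\bigr)\ge ct^2 .
$$
This is possible by \eqref{angle}: modulo $\Gamma$, each of the points $\pm y$ is closer than $t/2$ to at most one of the three candidates.

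By \eqref{tail} and the Lipschitz property of $\theta$, for small $t$ and all $N\ge j$,
\begin{equation}\label{alt}
\begin{aligned}
&\theta_N(z_j)\ge t^3/2&&\text{if $j$ is relevant but not active},\\
&\theta_N(z_j)\le2t^3,\quad\theta_N(z_j')\ge ct^2&&\text{if $j$ is active}.
\end{aligned}
\end{equation}

\medskip
{\it Third Step: $\|U_N\|_*\le1/2$ for all $N$.} Assume this for $N-1$. Then $\|U_N\|_*\le1$ by \eqref{bmo}. Let $x=\det(k_{U_N},F^\flat)$. By \eqref{alt} there is $r=c't^2$ such that $|x(z_j)|\le2t^3$ and $|x(z_j')|\ge r$ for all active $j\le N$. For these $j$, the map $Y=(x/r,2F)$ satisfies $|Y(z_j)|\le1/3$ and $|Y(z_j')|\ge1$. The discs $D(z_j,5/6)$ are disjoint. So Lemma \ref{cross} and Lemma \ref{green}(c) give
$$
\Bigl\|\sum_{j\le N,\ j\text{ active}}\delta_{z_j}\Bigr\|\le C\Lambda(Y)\le Cr^{-1/4}(\Lambda_0+1)\le Ct^{-1/2}(\Lambda_0+1).
$$
By \eqref{bmo}, $\|U_N\|_*\le Ct^{1/2}(\Lambda_0+1)$. This is at most $1/2$ if $t$ is small.

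\medskip
Finally, let $h$ be a normal limit of the maps $(k_{U_N},0,\dots,0)$. If $j$ is not relevant, then $|F-h|\ge c_0/2$ at $z_j$ or at $z_j'$. If $j$ is relevant, then \eqref{alt} gives $|F-h|\ge c_0t^3/4$ at one of these points.
\end{proof}

\begin{prop}\label{avoid}
Let $n\ge2$ and $\gamma>1/(n-1)$. For every meromorphic $F:\D\to\C^n$ with $\Lambda(F)<\infty$ there is $h\in\HR^n$ with $\|h\|_\infty\le1$ and
$$
|F-h|\ge c(n,\gamma)\,(1+\Lambda(F))^{-\gamma}\quad\text{on }\D .
$$
\end{prop}

\begin{proof}
By Lemma \ref{green}(a), applied to $|h|^2$, we have $\||h'|^2\|\le C$ whenever $\|h\|_\infty\le1$.

\medskip
{\it First Step.} We show that if $\Lambda(F)\le\Lambda_0$, then $|F-h|\ge c(\Lambda_0)>0$ for some $h\in\HR^n$ with $\|h\|_\infty\le1/2$. In this step constants depend on $\Lambda_0$.

Take $h^{(1)},\eta_0,R$ from Lemma \ref{flat}, and put $Y=(F-h^{(1)})/\eta_0$. Then $\Lambda(Y)\le C$. By Lemma \ref{cross},
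$$
\one_{|Y(a)|<1/3}\le C\int_{D(a,R')}\one_{|Y|<1}|Y'|^2dA,\qquad a\in\D .
$$
Integrating against $(1-\rho(a,a_0)^2)\lambda(a)\,dA(a)$ and using Fubini's theorem, we get $\|\one_{|Y|<1/3}\lambda\|\le C$. Put $Z=3Y$ and $p=|Z'|^2+\lambda$. Then $\|\one_{|Z|<1}p\|\le C$. For $r\le1/4$, Corollary \ref{area} gives $h^{(2)}$ with $\|h^{(2)}\|_\infty\le1/4$ and
$$
\|\one_{|Z-h^{(2)}|<r}\,p\|\le Cr^{5/2}.
$$

Suppose that $|Z(a)-h^{(2)}(a)|<r/2$ for some $a$. The set $\Omega$ where $|(Z-Z(a),b_a)|<r/4$ is relatively compact. On $\Omega$ we have $|Z-h^{(2)}|<r$ by Schwarz's lemma, and also $1-\rho(\cdot,a)^2\ge1/2$. Since $|b_a'|^2\le\lambda$, Lelong's inequality for the map $(Z,b_a)$ gives
$$
\pi r^2/16\le\int_\Omega p\,dA\le2Cr^{5/2}.
$$
Fix $r$ so small that this is false. Then $h=h^{(1)}+\eta_0h^{(2)}/3$ satisfies $|F-h|\ge\eta_0r/6$.

\medskip
{\it Second Step.} Fix $0<\alpha<1$ with $n-1-\alpha>1/\gamma$. For any $F$, Corollary \ref{area} gives $h$ with $\|h\|_\infty\le1/4$ and
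$$
\Lambda\Bigl(\frac{F-h}r\Bigr)\le\frac2{r^2}\Bigl(\bigl\|\one_{|F-h|<r}|F'|^2\bigr\|+\bigl\||h'|^2\bigr\|\Bigr)\le Cr^{n-1-\alpha}\Lambda(F)+Cr^{-2}.
$$
Fix $r\le1/4$ with $Cr^{n-1-\alpha}\le r^{1/\gamma}\le1/2$. Iterating $N$ times, we obtain symmetric maps $h^{(j)}$ of norm at most $1/4$ such that
$$
\widetilde F=r^{-N}\Bigl(F-\sum_{j=0}^{N-1}r^jh^{(j)}\Bigr)\quad\text{satisfies}\quad \Lambda(\widetilde F)\le r^{N/\gamma}\Lambda(F)+2Cr^{-2}.
$$
Take the least $N\ge0$ with $r^N\le(1+\Lambda(F))^{-\gamma}$. Then $\Lambda(\widetilde F)\le\Lambda_0:=1+2Cr^{-2}$, and $\Lambda_0$ depends only on $n$ and $\gamma$. The first step gives $\widetilde h$ with $|\widetilde F-\widetilde h|\ge c(\Lambda_0)$. The map $h=\sum_{j<N}r^jh^{(j)}+r^N\widetilde h$ has norm at most $1$, and
$$
|F-h|\ge c(\Lambda_0)r^N\ge c(\Lambda_0)\,r\,(1+\Lambda(F))^{-\gamma}.\qedhere
$$
\end{proof}

The last preliminary is a variant of the Wolff--Uchiyama estimate. We include the proof because we need a pointwise bound.

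\begin{lm}\label{wolff}
Let $f$ be a pair or a triple in $\HR$ with $\delta\le|f|\le1$.

\textup{(a)} There is a tuple $a$ in $\HR$ with $a\cdot f=1$ and $|a|\le C\delta^{-2}L(\delta)|f|$.

\textup{(b)} If $q\in\HR$ and $|q|\le|f|$, there is a tuple $a$ in $\HR$ with $a\cdot f=q$ and $|a|\le C\delta^{-1}L(\delta)^2$.
\end{lm}

\begin{proof}
In (a) put $q=1$. By dilation and normal families we may assume that $f$ and $q$ are holomorphic near $\overline\D$. It suffices to find $a$ in $H^\infty(\D)$, and then pass to $(a+a^*)/2$.

Wolff's lemma \cite[Ch.~VIII, \S1]{Ga} states the following for $H$ smooth on $\overline\D$. If $|H|^2\log\frac1{|z|}dA$ and $|\partial H|\log\frac1{|z|}dA$ have Carleson constants $B_1$ and $B_2$, then $\bar\partial w=H$ has a solution $w\in C(\overline\D)$ with $\sup_\T|w|\le C(\sqrt{B_1}+B_2)$.

Suppose that, for some real $v$ smooth on $\overline\D$ and some $B>0$,
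\begin{equation}\label{maj}
|H|^2\le B^2\partial\bar\partial v,\qquad|\partial H|\le B\,\partial\bar\partial v .
\end{equation}
By Green's formula, $\Delta v\log\frac1{|z|}dA$ has Carleson constant at most $C\osc v$. Moreover, $\re(\zeta w)+Bv$ is subharmonic for every $\zeta\in\T$. Hence $|w|\le CB(1+\osc v)$ on all of $\D$.

Let $H_{jk}=q\,\overline{(f_jf_k'-f_kf_j')}\,|f|^{-4}$. If $\bar\partial w_{jk}=H_{jk}$ and $w_{kj}=-w_{jk}$, then the functions
$$
a_j=q\bar f_j|f|^{-2}+\sum_kw_{jk}f_k
$$
are holomorphic, and $a\cdot f=q$. With $\varphi=\log|f|^2$ and $\kappa=(\partial\bar\partial\varphi)^{1/2}$ we have
$$
|H_{jk}|\le|q|\kappa|f|^{-2},\qquad|\partial H_{jk}|\le(|q'|+2|q||\partial\varphi|)\,\kappa|f|^{-2}.
$$

In case (a) take $v=3\varphi+\delta^4e^{-2\varphi}$. Then $\partial\bar\partial v\ge\kappa^2+\delta^4e^{-2\varphi}|\partial\varphi|^2$. So \eqref{maj} holds with $B=\delta^{-2}$, and $\osc v\le CL(\delta)$. Since $|f|^{-1}\le\delta^{-2}|f|$, the bound follows.

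In case (b) put $\tilde f=(f,q)$ and $v=\frac12(1+\log(|\tilde f|^2/\delta^2))^2$. Then $\partial\bar\partial v\ge|\tilde f'|^2/|\tilde f|^2$, while each of $\kappa$, $|\partial\varphi|$ and $|q'|/|f|$ is at most $\sqrt2|\tilde f'|/|\tilde f|$. So \eqref{maj} holds with $B=C\delta^{-1}$, and $\osc v\le CL(\delta)^2$.
\end{proof}

\subsection*{The Bass Stable Rank with Norm Control}

\begin{proof}[Proof of Theorem \ref{bass}]
We may assume that $f_{n+1}\not\equiv0$. Let $F=(f_1,\dots,f_n)/f_{n+1}$. Off the zeros of $f_{n+1}$,
$$
\Delta\log|f|^2=\Delta\log(1+|F|^2)\ge\frac{4|F'|^2}{(1+|F|^2)^2}\ge\one_{|F|<1}|F'|^2 .
$$
So $\Lambda(F)\le CL(\delta)$ by Lemma \ref{green}(a). Proposition \ref{avoid} gives $h\in\HR^n$ with $\|h\|_\infty\le1$ and $|F+h|\ge\eta:=cL(\delta)^{-\gamma}$. Then
$$
(1+|F|^2)^{1/2}\le2+|F+h|\le(1+2/\eta)|F+h| .
$$
Multiplying by $|f_{n+1}|$ gives the estimate, which extends to the zeros of $f_{n+1}$ by continuity.

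For the last assertion, let $\delta$ be small, define $N$ by $N^{n-1}=\log\frac1{8n\delta}$, and put
$$
F(z)=(4z,\ 2\sin Nz,\ \dots,\ 2\sin N^{n-1}z).
$$
Then $\|\delta F\|_\infty\le1/2$. Let $h\in\HR^n$ with $\|h\|_\infty\le1$. Each $F_j+h_j$ is real on $]-1,1[$. By the intermediate value theorem, $F_1+h_1$ has a zero $x_1\in[-\frac14,\frac14]$. Inductively, $F_j+h_j$ has a real zero $x_j$ with $|x_j-x_{j-1}|\le2\pi N^{1-j}$. For large $N$ all the $x_j$ lie in $[-\frac12,\frac12]$, where $|(F_j+h_j)'|\le CN^{j-1}$. Since $|x_n-x_j|\le4\pi N^{-j}$, we get
\begin{equation}\label{ex}
|F(x_n)+h(x_n)|\le C/N\le CL(\delta)^{-1/(n-1)} .
\end{equation}
The tuple $f=(\delta F,\delta)$ satisfies $\delta\le|f|\le1$. Letting $\delta\to0$ in \eqref{ex} excludes every $\gamma<1/(n-1)$.
\end{proof}

To prove Theorem \ref{control}, we apply Theorem \ref{bass} to the Bezout coefficients and not to the data. The same device underlies the inequality between the two stable ranks \cite{CL} and the proof in \cite{MW}.

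\begin{proof}[Proof of Theorem \ref{control}]
Write $L=L(\delta)$. By Lemma \ref{wolff}(a) there is $a\in\HR^3$ with $a\cdot f=1$ and $|a|\le K|f|$, where $K=C\delta^{-2}L$. The triple
$$
p=(a_1+3Kf_2,\ a_2-3Kf_1,\ 3Kf_3)
$$
satisfies $2K|f|\le|p|\le4K|f|$. Apply Theorem \ref{bass} to $p/(4K)$, with $n=\gamma=2$. We obtain $u\in\HR^2$ with $\|u\|_\infty\le1$ such that $g=(p_1+u_1p_3,\,p_2+u_2p_3)$ satisfies
$$
cL^{-2}K|f|\le|g|\le8K .
$$
Now
$$
g_1f_1+g_2f_2=1-qf_3,\qquad\text{where } q=a_3-3K(u_1f_1+u_2f_2),
$$
and $|q|\le4K|f|\le CL^2|g|$. Apply Lemma \ref{wolff}(b) to the pair $g/(8K)$, which is bounded below by $c\delta L^{-2}$, and to the function $q/(8KCL^2)$. This gives $h\in\HR^2$ with $g\cdot h=q$ and $\|h\|_\infty\le C\delta^{-1}L^6$. Then \eqref{bez} holds.

For the last assertion let $0<t\le1/2$ and $f=\frac12(z^N,\,t+z^{N-1},\,0)$. Considering separately the cases $|z|^{N-1}\le t/2$ and $|z|^{N-1}>t/2$, we see that $t/8\le|f|\le1$ for large $N$. Equation \eqref{bez} forces $g_2\equiv2t^{-1}-2t^{-2}z^{N-1}$ modulo $z^N$. Hence $\|g_2\|_\infty\ge2t^{-2}$.
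\end{proof}

\subsection*{The Topological Stable Rank with Norm Control}

\begin{proof}[Proof of Theorem \ref{top}]
Let $\|f\|_\infty\le1$. Theorem \ref{bass}, applied to $\frac12(f,\e)$, gives $h\in\HR^n$ with $\|h\|_\infty\le1$ and $|f+\e h|\ge c\e L(\e)^{-\gamma}$. This is the lower bound.

For small $\e$, the upper bound follows from \eqref{ex} with $\delta=\e$ and $f=\e F$. For the remaining $\e$ it follows from $\tau_n(\e)\le\e$, which we see by taking $f=0$.
\end{proof}

\section{Estimates for the Stable Ranks of $A_\R(\D)$}

The results pass to the real disc algebra by the dilation argument of \cite{MW}. This gives a quantitative form of the theorems of Rupp and Sasane.

\begin{thm}
Theorems \ref{bass}, \ref{control} and \ref{top} remain true if all data and all solutions are required to lie in $A_\R(\D)$.
\end{thm}

\begin{proof}
The examples above are entire, so only the existence statements need proof. Write $u^\varrho(z)=u(\varrho z)$ for $0<\varrho<1$. Let $f$ have entries in $A_\R(\D)$, so that $f^\varrho\to f$ uniformly as $\varrho\to1$.

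If $h$ is given by Theorem \ref{bass}, the estimate there holds for $f^\varrho$ and $h^\varrho$. For $\varrho$ close to $1$ it therefore holds for $f$ and $h^\varrho$, with $c/2$ in place of $c$. Theorem \ref{top} follows as before.

If $g,h$ are given by Theorem \ref{control}, then
$$
v=g_1^\varrho(f_1+h_1^\varrho f_3)+g_2^\varrho(f_2+h_2^\varrho f_3)
$$
tends to $1$ uniformly. Once $\|v-1\|_\infty\le1/2$, the pairs $g^\varrho/v$ and $h^\varrho$ solve \eqref{bez} in $A_\R(\D)$, with at most twice the norms.
\end{proof}

\section{Concluding Remarks}

The constants above are uniform, so the theorems can be applied on countably many discs at once. Thus the algebra of bounded symmetric holomorphic functions on $\bigcup_{j\ge0}(\D+3j)$, considered at the end of \cite{MW}, has both stable ranks equal to two. (They are at least two because $\HR$ is a quotient.) Since Theorem \ref{bass} allows complex data, the lower bound in Theorem \ref{top} also holds for $H^\infty(\D)$, which gives a rate in Su\'arez's theorem. We do not claim that the exponent is sharp for complex perturbations.

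Two gaps remain. The best $C(\delta)$ in \eqref{bez} lies between $c\delta^{-2}$ and $C\delta^{-2}L(\delta)$, and any improvement of the upper bound would improve the Corona estimate for symmetric pairs. The second gap is the endpoint exponent. Our proof loses a factor $r^{-\alpha}$ in Corollary \ref{area} and a constant at each step of the iteration in Proposition \ref{avoid}. We expect that the example in \eqref{ex} gives the true order.

\begin{conj}
Theorems \ref{bass} and \ref{top} hold with $\gamma=1/(n-1)$.
\end{conj}

\begin{thebibliography}{99}

\bibitem{Au} D. Auroux, \textit{A remark about Donaldson's construction of symplectic submanifolds}, J. Symplectic Geom. 1 (2002); arXiv:math/0204286.

\bibitem{Bal} K. Ball, \textit{The complex plank problem}, Bull. London Math. Soc. 33 (2001).

\bibitem{Ban} T. Bang, \textit{A solution of the ``plank problem''}, Proc. Amer. Math. Soc. 2 (1951).

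\bibitem{Br} A. Brudnyi, \textit{Dense stable rank and Runge type approximation theorems for $H^\infty$ maps}, arXiv:2006.04179.

\bibitem{Ch} E. M. Chirka, \textit{Complex Analytic Sets}, Kluwer, 1989.

\bibitem{CL} G. Corach and A. R. Larotonda, \textit{Stable range in Banach algebras}, J. Pure Appl. Algebra 32 (1984).

\bibitem{Do} S. K. Donaldson, \textit{Symplectic submanifolds and almost-complex geometry}, J. Differential Geom. 44 (1996).

\bibitem{Ga} J. B. Garnett, \textit{Bounded Analytic Functions}, Academic Press, 1981.

\bibitem{GKP} A. Glazyrin, R. Karasev and A. Polyanskii, \textit{Extensions of polynomial plank covering theorems}, arXiv:2211.10886.

\bibitem{Jo} P. W. Jones, \textit{$L^\infty$ estimates for the $\bar\partial$ problem in a half-plane}, Acta Math. 150 (1983).

\bibitem{Mo} R. Mortini, \textit{Reducibility of function pairs in $H^\infty_\R$}, St. Petersburg Math. J. 23 (2012), 1013--1022.

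\bibitem{MRSW} R. Mortini, R. Rupp, A. Sasane and B. D. Wick, \textit{Topological stable rank of $H^\infty(\Omega)$ for circular domains $\Omega$}, arXiv:0909.2533.

\bibitem{MW} R. Mortini and B. D. Wick, \textit{The Bass and topological stable ranks of $H^\infty_\R(\D)$ and $A_\R(\D)$}, J. Reine Angew. Math. 636 (2009); arXiv:0806.3109.

\bibitem{Na} F. L. Nazarov, \textit{The Bang solution of the coefficient problem}, St. Petersburg Math. J. 9 (1998).

\bibitem{RdF} J. L. Rubio de Francia, \textit{Factorization theory and $A_p$ weights}, Amer. J. Math. 106 (1984).

\bibitem{RS} R. Rupp and A. Sasane, \textit{On the stable rank and reducibility in algebras of real symmetric functions}, Math. Nachr. 283 (2010), 1194--1206.

\bibitem{Su} D. Su\'arez, \textit{Trivial Gleason parts and the topological stable rank of $H^\infty$}, Amer. J. Math. 118 (1996).

\bibitem{Tr1} S. Treil, \textit{The stable rank of the algebra $H^\infty$ equals $1$}, J. Funct. Anal. 109 (1992).

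\bibitem{Tr2} S. Treil, \textit{Estimates in the corona theorem and ideals of $H^\infty$: a problem of T. Wolff}, J. Anal. Math. 87 (2002).

\bibitem{TW} S. Treil and B. D. Wick, \textit{The matrix-valued $H^p$ corona problem in the disk and polydisk}, J. Funct. Anal. 226 (2005); arXiv:math/0409494.

\bibitem{WW} E. T. Whittaker and G. N. Watson, \textit{A Course of Modern Analysis}, 4th ed., Cambridge University Press, 1927.

\bibitem{Wi} B. D. Wick, \textit{Stabilization in $H^\infty_\R(\D)$}, Publ. Mat. 54 (2010), 25--52.

\end{thebibliography}

\end{document}
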